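\documentclass[numreferences]{kluwer}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}

\begin{document}
\begin{article}
\begin{opening}

\title{Extended discrete KP hierarchy and Borel summation of its
dispersionless expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runningtitle{Borel summation of the dispersionless expansion}

\begin{abstract}
We prove that solutions of the extended discrete KP hierarchy with
analytic data converge to their dispersionless limit, jointly in all
the non-commuting times. For data on a right half-plane the expansion
in the lattice spacing, though in general divergent, is Borel summable
to the exact lattice solution.
\end{abstract}

\end{opening}

\section{Introduction}

Dispersionless hierarchies occur in string theory, in conformal mapping
and among systems of hydrodynamic type (see \cite{tt95} and its
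references for the general theory). They are usually derived by sending
a spacing $\hbar$ to zero in the equations of motion. In this way
Svinin \cite{sv} found the limit of the extended discrete KP (edKP)
hierarchy. For the Toda hierarchy, corrections of all orders are known
as formal series in $\hbar$ \cite{tt12}. Such derivations do not say
whether the \emph{solutions} converge, or whether the expansion
determines them.

This letter answers both questions for the edKP hierarchy. For analytic
data we prove convergence, with an expansion to all orders whose optimal
truncation has exponentially small error. For data on a right
half-plane, Borel summation of this expansion returns the lattice
solution for every $\hbar$ with $\mathrm{Re}\,\hbar>0$, including
$\hbar=1$. To our knowledge the summability is new even for the ordinary
discrete KP hierarchy.

Section 2 puts the hierarchy in a form that involves only forward
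shifts. Section 3 contains the main theorems, and Section 4 shows in
what sense they are sharp. In Section 5 we construct an extension of the
Toda hierarchy, a task proposed in \cite{sv}, and prove the limit
theorem for it. Some explicit equations are collected in the Appendix.

\section{edKP hierarchy}

Let $(\Lambda f)(s)=f(s+\hbar)$, and let
\[
S=1+\sum_{j\geq1}w_j\Lambda^{-j},\qquad
Q=S\Lambda S^{-1}=\Lambda+\sum_{j\geq1}q_j\Lambda^{1-j}.
\]
Denote by $\pi_+^{(n)}$ the projection onto the span of the operators
$\Lambda^{jn}Q^{j(1-n)}$ with $j\geq0$, along those with $j<0$. The
hierarchy of \cite{sv} is
\[
\hbar\,\partial_p^{(n)}S=\pi_+^{(n)}(Q^p)S-S\Lambda^p,\qquad
\partial_p^{(n)}=\partial/\partial t_p^{(n)},\quad n,p\geq1 .
\]
Apply both sides to $z^{s/\hbar}$. For $\psi=1+\sum w_jz^{-j}$ this
gives
\begin{equation}
\hbar\,\partial_p^{(n)}\psi=\sum_{j=0}^pb_jz^j\Lambda^{jn}\psi-z^p\psi,
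\label{psi}
\end{equation}
where the $b_j$ are independent of $z$ and are fixed by requiring the
right side to be $O(z^{-1})$. In particular $b_p=1$.

We use the coordinates
\[
v=\log(\Lambda\psi/\psi)=\sum_{j\geq1}v_jz^{-j},\qquad k=ze^v .
\]
The eigenvalue equation for $Q$ becomes
\begin{equation}
e^v+\sum_{j\geq1}q_jz^{-j}
\exp\Big(-\sum_{i=1}^{j-1}\Lambda^{-i}v\Big)=1 .
\label{qv}
\end{equation}
So $q_j$ is a polynomial in the $\Lambda^{-i}v_l$ with $0\leq i<j$ and
$l\leq j$, and conversely. With $\nabla=(\Lambda-1)/\hbar$ and
$K_j=z^j\Lambda^{jn}\psi/\psi$, equation (\ref{psi}) yields
\begin{equation}
\partial_p^{(n)}v=\nabla J_p^{(n)}[v],\qquad
J_p^{(n)}=\sum_{j=0}^pb_jK_j-z^p .
\label{cons}
\end{equation}

The current has a closed form. Let the subscript $-$ select negative
powers of $z$, and put
\[
E_j=\exp\sum_{i=jn}^{jn+n-1}\Lambda^iv,\qquad D_jf=(zE_jf)_- .
\]
We claim that
\begin{equation}
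J_p^{(n)}=D_0D_1\cdots D_{p-1}\big(1-E_0^{-1}\cdots E_{p-1}^{-1}\big).
\label{J}
\end{equation}
Indeed, $K_j=z^jE_0\cdots E_{j-1}$, and for $f=O(z^{-1})$ the series
$D_jf$ differs from $zE_jf$ by a term independent of $z$. The right side
of (\ref{J}) is therefore $K_p-z^p$ plus a combination of
$K_0,\dots,K_{p-1}$. It is also $O(z^{-1})$, and these two properties
characterize $J_p^{(n)}$. Note that (\ref{J}) contains only the shifts
$\Lambda^iv$ with $0\leq i<pn$.

Equations (\ref{cons}) and (\ref{J}) make sense at $\hbar=0$, where
$\Lambda=1$ and $\nabla=\partial_s$. Then (\ref{qv}) reads
$z=k+\sum q_jk^{1-j}$, and $K_j=(z^{1-n}k^n)^j$. Hence $B=J_p^{(n)}+z^p$
is the dispersionless projection $\pi_+^{(n)}(z^p)$ of \cite{sv}. Taking
$k$ instead of $z$ as the independent variable turns (\ref{cons}) into
\begin{equation}
\partial_p^{(n)}z=\{B,z\}=k(B_kz_s-B_sz_k),
\label{dless}
\end{equation}
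which is Svinin's dispersionless edKP hierarchy.

We shall need some exact solutions. If $\psi=1-x/z$, the right side of
(\ref{psi}) equals $-b_0x/z$. So (\ref{psi}) reduces to
$\hbar\,\partial_p^{(n)}x=b_0x$, where
\[
\sum_{j=0}^pb_jz^j(z-\Lambda^{jn}x)-z^p(z-x)=-b_0x .
\]
Write $x=a\Lambda^n\phi/\phi$ with a constant $a\neq0$. The linear map
$z^j\mapsto a^j\Lambda^{jn}\phi$ annihilates the sum and leaves
$b_0=a^p(\Lambda^n-1)(\Lambda^{pn}\phi/\phi)$. We thus get a solution
from
\begin{equation}
\hbar\,\partial_p^{(n)}\phi=a^p(\Lambda^{pn}-1)\phi,\qquad
v=\log\frac{z-\Lambda x}{z-x},\qquad q_1=\Lambda x-x .
\label{burg}
\end{equation}

This reduction also shows that the flows are far from commuting. With
$x_i=\Lambda^ix$ we have $\hbar\,\partial_1^{(n)}x_i=x_i(x_{i+n}-x_i)$.
Let $M=n_1+\dots+n_r$. By induction,
$\hbar^r\partial_1^{(n_r)}\cdots\partial_1^{(n_1)}x_0$ contains no $x_i$
with $i>M$, and its only term containing $x_M$ is
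$x_0x_{n_1}x_{n_1+n_2}\cdots x_M$. Distinct words are therefore linearly
independent, and the $\partial_1^{(n)}$ generate a free Lie algebra.

For this reason evolution must be prescribed along a path. We take
absolutely continuous complex functions $t_p^{(n)}(\theta)$,
$0\leq\theta\leq1$, and consider
\begin{equation}
v(\theta)=u+\sum_{n,p}\int_0^\theta
\dot t_p^{(n)}\,\nabla J_p^{(n)}[v]\,d\theta' ,
\label{path}
\end{equation}
where $u$ is the initial datum. Put
$\ell_p^{(n)}(\theta)=\int_0^\theta|\dot t_p^{(n)}|\,d\theta'$.

A few words on sources. The hierarchy goes back to \cite{sv01}. Its
conservation form in the variable $k$ appears in \cite{sv04}, following
\cite{mpz}, together with the remark that flows with different $n$ need
not commute. The substitution in (\ref{burg}) is the lattice Cole--Hopf
map \cite{lrb}.

\section{Dispersionless limit and Borel summation}

Let $U\subset\mathbb{C}$ be open and convex. Let $I$ be one of the
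intervals $[0,1]$ and $[-1,1]$. Define
\[
\Gamma=\{\hbar: U+\hbar I\subset U\},\qquad
U^{(m)}=\{(s,\hbar): s+m\hbar I\subset U\}.
\]
Then $\Gamma$ is a convex cone, and we assume that it contains
$\mathbb{R}_+$. The open sets $U^{(m)}$ decrease with $m$ and contain
$U\times\Gamma$. There are two main examples:
\begin{itemize}
\item $U$ is a horizontal strip, $I=[-1,1]$ and $\Gamma=\mathbb{R}$;
\item $U$ is a right half-plane, $I=[0,1]$ and
$\Gamma=\{\mathrm{Re}\,\hbar\geq0\}$.
\end{itemize}
Let $U_\rho$ be the set of points at distance greater than $\rho$ from
the complement of $U$. It is convex, and
$U_\rho+\hbar I\subset U_\rho$ for $\hbar\in\Gamma$.

Fix $R>0$ and $\eta>1$. For $f=\sum_{j\geq0}f_jz^{-j}$ put
$\|f\|_\Omega=\sum_jR^{-j}\sup_\Omega|f_j|$. We call $f(s,\hbar)$
\emph{admissible on $U$ with bound $A$} if
\[
f=\sum_{m\geq0}f^{[m]},\qquad
\sum_{m\geq0}\eta^m\|f^{[m]}\|_{U^{(m)}}\leq A,
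\]
with $f^{[m]}$ holomorphic on $U^{(m)}$. Admissible families form an
algebra. It is preserved by the shifts $\Lambda^i$ with $i\geq0$, and by
all shifts if $I=[-1,1]$.

Natural data are admissible. First, let $k(s,z)$ be independent of
$\hbar$, with $k-z$ bounded and holomorphic for $s\in U$ and large
$|z|$. Then $u=\log(k/z)$ is admissible for large $R$, with the single
component $u^{[0]}$.

Second, let $U$ be a strip and $I=[-1,1]$. Let the $q_j$ be independent
of $\hbar$ and holomorphic on $U$, with $|q_j|\leq C^j$. Solve
(\ref{qv}) recursively for the coefficients of $v=u$. Then $u_m$ is
holomorphic on $U^{(m)}$, where $|u_m|\leq\chi_mC^m$ and
$\chi=\sum_{m\geq1}\chi_m\zeta^m$ solves
\[
\chi=-\log\Big(1-\frac{\zeta}{1-\zeta e^{\chi}}\Big).
\]
By the implicit function theorem $\chi$ converges near $\zeta=0$. So $u$
is admissible for large $R$, with $u^{[m]}=u_mz^{-m}$ and bound
$\chi(\eta C/R)$.

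The size of the currents is measured by
\[
G_p^{(n)}(V)=R^pe^{pnV}(e^{pnV}-1).
\]

\begin{thm}\label{t1}
Let $u=O(z^{-1})$ be admissible on $U$ with bound $A>0$. Suppose that,
for some $W>A$ and $\rho>0$,
\begin{equation}
\sum_{n,p}\eta^{pn}\,\ell_p^{(n)}(1)\,G_p^{(n)\prime}(W)
\leq\rho\Big(1-\frac AW\Big).
\label{cond}
\end{equation}
Then there is a family $v(\theta)$, admissible on $U_\rho$ with bound
$W$, that solves (\ref{path}) for all $\hbar\in\Gamma$. For
$\hbar\neq0$ it is the only solution of norm at most $W$ on each lattice
$s+\hbar\mathbb{Z}_{\geq0}$, $s\in U_\rho$. For $\hbar=0$ it is the only
holomorphic solution of norm at most $W$ on $U_\rho$.
\end{thm}

On a half-plane, (\ref{cond}) holds for any admissible data and any path
involving finitely many flows, provided $\rho$ is large. On a strip it
restricts the length of the path. For finitely many flows and
sufficiently small $A$, it can be met with $\eta$ close to $1$ as soon
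as
\begin{equation}
\sum_{n,p}pnR^p\,\ell_p^{(n)}(1)<\rho .
\label{speed}
\end{equation}

\noindent\emph{Proof.}
We sort the terms of the solution by the number of lattice sites on
which they depend. Let $\epsilon$ be a formal parameter, and seek
$\mathbf v=\sum\epsilon^mv^{[m]}$ such that
\begin{equation}
\mathbf v(\theta)=\sum_m\epsilon^mu^{[m]}+\sum_{n,p}\epsilon^{pn}
\int_0^\theta\dot t_p^{(n)}\,\nabla J_p^{(n)}[\mathbf v]\,d\theta' .
\label{rec}
\end{equation}
Since $pn\geq1$, this expresses $v^{[m]}$ through the preceding terms by
a finite sum. The coefficient of $\epsilon^{m-pn}$ in
$J_p^{(n)}[\mathbf v]$ involves only $\Lambda^iv^{[l]}$ with
$0\leq i<pn$ and $l\leq m-pn$. By induction it is holomorphic on
$U^{(m-1)}$. The formula
\begin{equation}
\nabla f=\int_0^1(\partial_sf)(s+\lambda\hbar,\hbar)\,d\lambda
\label{nabla}
\end{equation}
then shows that $v^{[m]}$ is holomorphic on $U^{(m)}$.

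To estimate these terms, introduce the formal series
\[
\mathcal N_m(f)=\sum_{l\geq0}\frac{y^l}{l!}\,
\|\partial_s^lf\|_{U_\rho^{(m)}} ,
\]
and write $\ll$ for coefficientwise inequality. The series
$\mathcal N_m(f)$ decreases with $m$. From the definitions, the Leibniz
rule and (\ref{nabla}) we have, for $i\geq0$,
\begin{gather*}
\mathcal N_m(fg)\ll\mathcal N_m(f)\,\mathcal N_m(g),\qquad
\mathcal N_m((zf)_-)\ll R\,\mathcal N_m(f),\\
\mathcal N_{m+i}(\Lambda^if)\ll\mathcal N_m(f),\qquad
\mathcal N_{m+1}(\nabla f)\ll\partial_y\mathcal N_m(f).
\end{gather*}
Put $A_m=\|u^{[m]}\|_{U^{(m)}}$ and $A(\epsilon)=\sum A_m\epsilon^m$.
Cauchy's inequalities give $\mathcal N_m(u^{[m]})\ll A_m/(1-y/\rho)$.

If $V$ majorizes $v$, then each $D_j$ in (\ref{J}) contributes a factor
$Re^{nV}$ and the last bracket contributes $e^{pnV}-1$. The product is
$G_p^{(n)}(V)$. Induction in (\ref{rec}) therefore gives
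$\mathcal N_m(v^{[m]})\ll V^{[m]}$, where
$\mathbf V=\sum\epsilon^mV^{[m]}(\theta,y)$ is the unique formal
solution of
\[
\partial_\theta\mathbf V=\sum_{n,p}\epsilon^{pn}\,\dot\ell_p^{(n)}\,
G_p^{(n)\prime}(\mathbf V)\,\partial_y\mathbf V,\qquad
\mathbf V|_{\theta=0}=\frac{A(\epsilon)}{1-y/\rho}.
\]
This scalar equation is integrated by characteristics. Implicit
differentiation confirms that its solution is defined by
\[
\mathbf V=\frac{A(\epsilon)}{1-(y+\Phi)/\rho},\qquad
\Phi=\sum_{n,p}\epsilon^{pn}\,\ell_p^{(n)}(\theta)\,
G_p^{(n)\prime}(\mathbf V).
\]
Solve this relation by iteration, starting from $\mathbf V=0$. All
iterates have nonnegative coefficients, and each step fixes one more
power of $\epsilon$. Evaluate them at $y=0$, $\epsilon=\eta$. If an
iterate is at most $W$, then $\Phi\leq\rho(1-A/W)$ by (\ref{cond}), so
the next iterate is also at most $W$. Hence
\[
\sum_m\eta^m\|v^{[m]}(\theta)\|_{U_\rho^{(m)}}
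\leq\sum_m\eta^mV^{[m]}(\theta,0)\leq W .
\]

Now fix $\hbar\in\Gamma$. The norms on $U_\rho$ of the
$\epsilon$-coefficients of $J_p^{(n)}[\mathbf v]$ add up to at most
$G_p^{(n)}(W)\leq WG_p^{(n)\prime}(W)$. Also
$\|\nabla f\|_{U_{\rho+\delta}}\leq\delta^{-1}\|f\|_{U_\rho}$ for every
$\delta>0$, by (\ref{nabla}). So (\ref{rec}) converges absolutely at
$\epsilon=1$, where it becomes (\ref{path}).

It remains to prove uniqueness. On the ball of radius $W$ the map
$J_p^{(n)}$ has Lipschitz constant $G_p^{(n)\prime}(W)$. The function
$\omega=\sum|\dot t_p^{(n)}|G_p^{(n)\prime}(W)$ is integrable. On a
lattice $\|\nabla\|\leq2/|\hbar|$, and Gronwall's inequality applies.

For $\hbar=0$, let $d$ be the difference of two solutions. On concentric
discs in $U_\rho$ of radii $r'<r$,
\[
\|d(\theta)\|_{r'}\leq\frac1{r-r'}\int_0^\theta\omega\,\|d\|_r\,d\theta' .
\]
Using this $m$ times between the radii $r$ and $r/2$ gives
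\[
\|d(\theta)\|_{r/2}\leq\frac{2W}{m!}
\Big(\frac{2m}r\int_0^\theta\omega\Big)^m .
\]
This tends to zero if $6\int_0^\theta\omega<r$. The identity theorem and
finitely many such steps give $d=0$. \hfill$\Box$

\medskip
We pass to the expansion in $\hbar$.

\begin{thm}\label{t2}
In the setting of Theorem \ref{t1}, let $\delta>0$ and
$\gamma=\delta\log\eta$.

(i) There are series $v^{(l)}(\theta)$, holomorphic in $s$ and
independent of $\hbar$, such that
$\|v^{(l)}\|_{U_{\rho+\delta}}\leq W\,l!\,\gamma^{-l}$ and
\begin{equation}
\Big\|v-\sum_{l<L}v^{(l)}\hbar^l\Big\|_{U_{\rho+\delta}}
\leq W\Big(\frac{L|\hbar|}{e\gamma}\Big)^L
\leq W\,L!\,\Big(\frac{|\hbar|}\gamma\Big)^L
\label{gev}
\end{equation}
for all $\hbar\in\Gamma$ and $L\geq0$. The term $v^{(0)}$ is the
solution of the dispersionless hierarchy along the same path. For
$L=\lfloor\gamma/|\hbar|\rfloor$ the error is at most
$We^{1-\gamma/|\hbar|}$.

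(ii) Let $U$ be a right half-plane and $I=[0,1]$. For
$s\in U_{\rho+\delta}$ and $|z|\geq R$, the series
$\hat v(\xi)=\sum_lv^{(l)}\xi^l/l!$ continues analytically to
$\mathrm{dist}(\xi,\mathbb{R}_+)<\gamma$, and
\begin{equation}
v=\frac1\hbar\int_0^\infty e^{-\xi/\hbar}\,\hat v(\xi)\,d\xi
\qquad\mbox{for all }\mathrm{Re}\,\hbar>0 .
\label{borel}
\end{equation}

(iii) With other constants in place of $W$, the expansion and summation
statements also hold for $\hbar\log(\psi(\theta)/\psi(0))$ and for each
$\Lambda^{j-1}q_j$. If $I=[-1,1]$, the expansion holds for each $q_j$.
\end{thm}

\noindent\emph{Proof.}
Let $s\in U_{\rho+\delta}$, $\hbar\in\Gamma$, $m\geq1$ and
$|\zeta|\leq\delta/m$. For $\lambda\in I$,
\[
s+m(\hbar+\zeta)\lambda=(s+m\zeta\lambda)+m\hbar\lambda\in U_\rho .
\]
So $v^{[m]}$ is holomorphic and bounded on the disc of radius $\delta/m$
about every point of $\Gamma$, \emph{including its boundary points}. The
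term $v^{[0]}$ is independent of $\hbar$ by Liouville's theorem.
Cauchy's inequalities and the bound
$m^L\eta^{-m}\leq(L/(e\log\eta))^L$ give
\[
\frac1{L!}\sum_m\|\partial_\hbar^Lv^{[m]}\|_{U_{\rho+\delta}\times\Gamma}
\leq\sum_m\Big(\frac m\delta\Big)^L\|v^{[m]}\|_{U_\rho^{(m)}}
\leq W\Big(\frac L{e\gamma}\Big)^L .
\]
Put $v^{(l)}=\sum_m\partial_\hbar^lv^{[m]}|_{\hbar=0}/l!$. Taylor's
formula on the segment $[0,\hbar]\subset\Gamma$ gives (\ref{gev}). The
term $v^{(0)}$ is the solution of Theorem \ref{t1} at $\hbar=0$, and the
last claim of (i) follows from the first inequality in (\ref{gev}).

For (ii) we use the Nevanlinna--Sokal theorem \cite{sokal}. Suppose that
$f$ is holomorphic in the disc $\mathrm{Re}\,\hbar^{-1}>r$ and satisfies
\[
\Big|f-\sum_{l<L}f_l\hbar^l\Big|\leq C\,L!\,(|\hbar|/\gamma)^L
\]
there for all $L$. The theorem states that $\sum f_l\xi^l/l!$ continues
analytically to $\mathrm{dist}(\xi,\mathbb{R}_+)<\gamma$, is
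$O(e^{r\xi})$ on $\mathbb{R}_+$, and gives back $f$ in that disc by the
integral (\ref{borel}). In our case $v$ is holomorphic for
$\mathrm{Re}\,\hbar>0$ by uniform convergence, and (\ref{gev}) holds on
this whole half-plane. So the theorem applies for every $r>0$.

The estimates above used only admissibility. The functions
$\Lambda^{j-1}q_j$ are polynomials in forward shifts of the $v_l$, so
they are admissible. So are the $q_j$ when $I=[-1,1]$. Finally,
\[
\hbar\log\frac{\psi(\theta)}{\psi(0)}
=\sum_{n,p}\int_0^\theta\dot t_p^{(n)}J_p^{(n)}\,d\theta'
\]
is admissible with bound $\rho W$, by the grading used in (\ref{rec}).
This proves (iii). \hfill$\Box$

\medskip
In particular, take a Lax operator with $\hbar$-independent coefficients
satisfying $|q_j|\leq C^j$ in a strip. Along short paths its
coefficients converge, at rate $O(\hbar)$, to those of the solution of
(\ref{dless}). On a half-plane it is $k(s,z)$ that we prescribe
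independently of $\hbar$. We do not claim (\ref{borel}) for
$\hbar$-independent $q_j$, because (\ref{qv}) involves backward shifts.

Let us compare with earlier work. The limits in
\cite{sv,tt95,bgss} and the expansions in \cite{tt12} are formal.
Rigorous continuum limits are known for the ordinary Toda lattice
\cite{dm,bgpu}; see also \cite{an} for its hydrodynamic limit. They
concern a reduction with two fields, and they reach regimes that we do
not treat, such as times after wave breaking in \cite{dm}. Gevrey
asymptotics in a small step were obtained for difference equations in
\cite{fs} and for a class of difference-differential equations in
\cite{malek}. Our majorants are those of Cauchy, and the uniqueness
argument at $\hbar=0$ is Ovsyannikov's \cite{ovs}. The summability comes
from combining them with the one-sided form (\ref{J}) and the grading
(\ref{rec}).

\section{Sharpness of the results}

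We now take a single flow $t=t_p^{(n)}\neq0$ along a straight path, with
$I=[0,1]$ and $N=pn$. We show that the expansion diverges factorially,
that the half-plane is necessary, that the constant in (\ref{speed}) is
exact, and that smoothness cannot replace analyticity.

\begin{prp}
(a) Let $U=\{\mathrm{Re}\,s>0\}$ and $s_0>\rho>NR^p|t|$. Choose $a$ with
$0<|a|<R$ and $a^pt<0$, and let $u=\mu(s+1)^{-1}(z-a)^{-1}$. Then, for
almost every small $\mu\in\mathbb{C}$,
\[
\limsup_{l\to\infty}\big|v_1^{(l)}(s_0)/l!\big|^{1/l}>0 .
\]

(b) Let $n=p=1$, and let $U$ be neither a right half-plane nor
$\mathbb{C}$. Let $\rho>R|t|$ and $s_0\in U_\rho$. There are admissible
data with arbitrarily small bound for which $q_1(s_0)$ is not the Borel
sum of its expansion.

(c) Let $U=\{\mathrm{Re}\,s>0\}$ and $\rho<NR^p|t|$. There are
admissible data with arbitrarily small bound whose solution has a pole
in $U_\rho$ for all small $\hbar>0$.

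(d) There are real periodic data that tend to zero with all their
derivatives faster than any power of $\hbar$, and for which the flow
$t_1^{(n)}$ blows up in time $O(\sqrt\hbar)$.
\end{prp}

\noindent\emph{Proof.}
(a) By (\ref{speed}), Theorems \ref{t1} and \ref{t2} apply uniformly on
some disc $|\mu|<\mu_0$. The solution is holomorphic in $\mu$ and
vanishes at $\mu=0$. Linearizing (\ref{J}) gives
$\partial_\mu v|_{\mu=0}=g/(z-a)$, where
$\hbar\,\partial_tg=a^p(\Lambda^N-1)g$. With $\tau=-a^pt>0$ and
$\hbar>0$,
\[
g(s_0)=\int_0^\infty\exp\Big(-\kappa(s_0+1)
+\tau\,\frac{1-e^{-N\kappa\hbar}}\hbar\Big)d\kappa .
\]
Each $\hbar$-derivative of the integrand is bounded by a polynomial in
$\kappa$ times $e^{-\kappa(s_0+1-N\tau)}$, so we may expand under the
integral sign.

As a series in $-\hbar$, the function $\tau(1-e^{-N\kappa\hbar})/\hbar$
has positive coefficients, and the linear one is $\tau N^2\kappa^2/2$.
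The coefficient $g_l$ of $\hbar^l$ in $g(s_0)$ therefore satisfies
\[
|g_l|\geq\frac{(\tau N^2/2)^l\,(2l)!}{l!\,(s_0+1)^{2l+1}}
\geq\frac{(\tau N^2/2)^l\,l!}{(s_0+1)^{2l+1}} .
\]
Consider the subharmonic functions
$h_l(\mu)=l^{-1}\log|v_1^{(l)}(s_0)/(\mu\,l!)|$. They are uniformly
bounded above, by Theorem \ref{t2} and the Schwarz lemma. The values
$h_l(0)=l^{-1}\log|g_l/l!|$ are bounded below, hence so are the means of
$h_l$ over the disc. By Fatou's lemma, $\limsup h_l>-\infty$ almost
everywhere.

The remaining examples come from (\ref{burg}) with $0<|a|<R$. Let the
initial value $\phi^0$ be holomorphic on $U$ and independent of $\hbar$.
If $\sup_U|\phi^0-1|$ is small, then $u$ is admissible with the single
component $u^{[n+1]}$ and a small bound.

(b) There is a point $c\notin\overline U$ with
$\mathrm{Re}\,c>\mathrm{Re}\,s_0$. Otherwise the convex set $U$ would
contain a right half-plane, and so would be one or be $\mathbb{C}$. Take
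$\phi^0=1+\mu/(s-c)$ with small $\mu\neq0$. Then
\[
\phi=e^{at\nabla}\phi^0=1+\mu e^{-\nu}\sum_{j\geq0}
\frac{\nu^j}{j!\,(s+j\hbar-c)},\qquad\nu=\frac{at}\hbar .
\]
For $\hbar>0$, formula (\ref{nabla}) gives
$\sup_{U_\rho}|\nabla^l(\phi^0-1)|\leq l!\,\rho^{-l}\sup_U|\phi^0-1|$.
Since $|at|<\rho$, the function $\phi$ stays uniformly close to $1$ on
$U_\rho$. So this is the solution of Theorem \ref{t1}. Moreover
$q_1=a(\Lambda-1)e^{(\Lambda-1)\log\phi}$ is $O(\hbar^2)$ at $s_0$ as
$\hbar\downarrow0$.

On the other hand, $q_1(s_0)$ is meromorphic in $\hbar\neq0$. At
$\hbar_m=(c-s_0)/m$, $m\geq2$, each of $\phi$, $\Lambda\phi$ and
$\Lambda^2\phi$ has a simple pole, coming from the terms $j=m$, $m-1$
and $m-2$ respectively. Comparing residues gives $x=am/\nu$ and
$\Lambda x=a(m-1)/\nu$. Hence
\[
q_1(s_0)\big|_{\hbar=\hbar_m}=-\hbar_m/t .
\]
The Borel sum of a series starting at $\hbar^2$ is holomorphic in some
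disc $\mathrm{Re}\,\hbar^{-1}>r$. It is $O(\hbar^2)$ along every ray in
the open right half-plane, including the ray that carries the $\hbar_m$.
By the identity theorem it cannot agree with $q_1(s_0)$ for small
$\hbar>0$.

(c) Choose $a$ so that $\tau=-a^pt>\rho/N$, and let
$\phi^0=1-\mu e^{-\kappa s}$ with small $\mu>0$. Then
\[
\phi=1-\mu\exp\Big(-\kappa s+\tau\,\frac{1-e^{-N\kappa\hbar}}\hbar\Big)
\]
has exactly one real zero, and $q_1$ has a pole there. As $\hbar\to0$
this zero tends to $N\tau+\kappa^{-1}\log\mu$, which exceeds $\rho$ for
large $\kappa$.

(d) For $p=1$ and $a<0$ take
\[
\phi=1+\exp\Big(-\frac1{\sqrt\hbar}-\frac{2at}\hbar\Big)
\cos\frac{\pi s}{n\hbar}.
\]
The initial data have the stated decay. At $t=\sqrt\hbar/(2|a|)$ the
function $\phi$ vanishes at $s=n\hbar$, but not at $(n+1)\hbar$ or
$2n\hbar$. So $q_1(n\hbar)$ blows up. \hfill$\Box$

\section{Extended Toda hierarchy}

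Adjoin a second series $\bar\psi=\sum_{j\geq0}\bar w_jz^j$ with
$\bar w_0\neq0$, and a second family of times $\bar t_p^{(n)}$. Put
\[
\mathcal B=\sum_{j=0}^pb_jz^j\Lambda^{jn},\qquad
\bar{\mathcal B}=\sum_{j=1}^p\bar b_jz^{-j}\Lambda^{-jn},
\]
and supplement (\ref{psi}) by
\[
\hbar\,\partial_p^{(n)}\bar\psi=\mathcal B\bar\psi,\qquad
\hbar\,\bar\partial_p^{(n)}\psi=\bar{\mathcal B}\psi,\qquad
\hbar\,\bar\partial_p^{(n)}\bar\psi=(\bar{\mathcal B}-z^{-p})\bar\psi .
\]
The $\bar b_j$ are fixed by requiring the last right side to contain no
negative powers of $z$. For the sequences $z^i\psi(s+in\hbar)$ and
$z^i\bar\psi(s+in\hbar)$ these are the equations of the Toda hierarchy
\cite{ut}. The flows with a fixed $n$ therefore commute.

Let $\bar v=\log(\Lambda\bar\psi/\bar\psi)$, and define $K_j$ and
$\bar K_j$ from $\psi$ and $\bar\psi$ as before, now for all
$j\in\mathbb{Z}$. The pair $(v,\bar v)$ obeys conservation laws of the
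form (\ref{cons}). The currents for $t_p^{(n)}$ and $\bar t_p^{(n)}$ are
\[
\Big(\sum b_jK_j-z^p,\ \sum b_j\bar K_j\Big),\qquad
\Big(\sum\bar b_jK_{-j},\ \sum\bar b_j\bar K_{-j}-z^{-p}\Big).
\]
The dispersionless equations are obtained by putting
$\nabla=\partial_s$, $K_j=(ze^{nv})^j$ and $\bar K_j=(ze^{n\bar v})^j$.

Fix $\bar R>0$ and use the norm
$\|v\|+\sum_{j\geq0}\bar R^j\sup|\bar v_j|$. The $b_j$ and $\bar b_j$
solve triangular systems. The diagonal entries of these systems, and
their inverses, are constant terms of exponentials of sums of shifts of
$\pm v$ or $\pm\bar v$. So each current is built from $\Lambda^iv$ and
$\Lambda^i\bar v$, $|i|\leq pn$, by finitely many sums, products,
exponentials, multiplications by $z^{\pm1}$ and extractions of
coefficients. Consequently it has an entire majorant $G$ with
nonnegative Taylor coefficients.

For $I=[-1,1]$ we have
$\mathcal N_{m+|i|}(\Lambda^if)\ll\mathcal N_m(f)$ for shifts of both
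signs. For finitely many flows, the proofs in Section 3 use nothing else
about the currents. We replace $\epsilon^{pn}$ by $\epsilon^{pn+1}$ in
(\ref{rec}) and obtain the following.

\begin{thm}
Theorems \ref{t1} and \ref{t2}(i) hold for the extended Toda hierarchy
on a strip, with $I=[-1,1]$, for paths involving finitely many flows. In
(\ref{cond}) one uses the weights $\eta^{pn+1}$ and the majorants $G$
just described, and the lattices are $s+\hbar\mathbb{Z}$.
\end{thm}

The flows $\bar t_p^{(n)}$ contain backward shifts, so our proof of
Borel summability does not extend to them.

\appendix

a. The first relations contained in (\ref{qv}) are
\begin{gather*}
q_1=-v_1,\qquad q_2=-v_2-\tfrac12v_1^2,\\
q_3=-v_3-v_1v_2-\tfrac16v_1^3+q_2\Lambda^{-1}v_1 .
\end{gather*}
For $p=1$, formula (\ref{J}) gives $J_1^{(n)}=(zE_0)_-$. With
$\sigma_j=\sum_{i=0}^{n-1}\Lambda^iv_j$,
\[
\partial_1^{(n)}v_1=\nabla\big(\sigma_2+\tfrac12\sigma_1^2\big),\qquad
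\partial_1^{(n)}v_2=\nabla\big(\sigma_3+\sigma_1\sigma_2
+\tfrac16\sigma_1^3\big).
\]
For $n=2$ and $\hbar=0$ the first of these becomes
$\partial_1^{(2)}q_1=2(q_2'-q_1q_1')$, in agreement with \cite{sv}.

b. For the same flows, the first two terms of the expansion satisfy
\begin{gather*}
\partial_1^{(n)}v^{(0)}=\partial_s\big(ze^{nv^{(0)}}\big)_-,\\
\partial_1^{(n)}v^{(1)}=n\,\partial_s\Big(ze^{nv^{(0)}}
\big(v^{(1)}+\tfrac n2\,\partial_sv^{(0)}\big)\Big)_- .
\end{gather*}

\begin{thebibliography}{99}

\bibitem{tt95} Takasaki, K. and Takebe, T.: Integrable hierarchies and
dispersionless limit, \emph{Rev. Math. Phys.} \textbf{7} (1995), 743.

\bibitem{sv} Svinin, A. K.: Extended discrete KP hierarchy and its
dispersionless limit, arXiv:nlin/0407020.

\bibitem{tt12} Takasaki, K. and Takebe, T.: An $\hbar$-expansion of the
Toda hierarchy: a recursive construction of solutions, arXiv:1112.0601.

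\bibitem{sv01} Svinin, A. K.: Extension of the discrete KP hierarchy,
arXiv:nlin/0110035.

\bibitem{sv04} Svinin, A. K.: Invariant submanifolds of Darboux-KP chain
and extension of the discrete KP hierarchy, arXiv:nlin/0401008.

\bibitem{mpz} Magri, F., Pedroni, M. and Zubelli, J. P.: On the geometry
of Darboux transformations for the KP hierarchy and its connection with
the discrete KP hierarchy, \emph{Comm. Math. Phys.} \textbf{188} (1997),
305.

\bibitem{lrb} Levi, D., Ragnisco, O. and Bruschi, M.: Continuous and
discrete matrix Burgers' hierarchies, \emph{Nuovo Cimento B} \textbf{74}
(1983), 33.

\bibitem{sokal} Sokal, A. D.: An improvement of Watson's theorem on
Borel summability, \emph{J. Math. Phys.} \textbf{21} (1980), 261.

\bibitem{bgss} B{\l}aszak, M., G\"urses, M., Silindir, B. and
Szablikowski, B. M.: Integrable discrete systems on $\mathbb{R}$ and
related dispersionless systems, arXiv:0707.1084.

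\bibitem{dm} Deift, P. and McLaughlin, K. T.-R.: A continuum limit of
the Toda lattice, \emph{Mem. Amer. Math. Soc.} \textbf{131} (1998),
no.~624.

\bibitem{bgpu} Bloch, A., Golse, F., Paul, T. and Uribe, A.:
Dispersionless Toda and Toeplitz operators, \emph{Duke Math. J.}
\textbf{117} (2003), 157.

\bibitem{an} Aggarwal, A. and Nicoletti, M.: Hydrodynamic limit of the
Toda lattice, arXiv:2611.23805.

\bibitem{fs} Fruchard, A. and Sch\"afke, R.: Analytic solutions of
difference equations with small step size, \emph{J. Difference Equ.
Appl.} \textbf{7} (2001), 651.

\bibitem{malek} Malek, S.: On singularly perturbed small step size
difference-differential nonlinear PDEs, \emph{J. Difference Equ. Appl.}
\textbf{20} (2014), 118.

\bibitem{ovs} Ovsyannikov, L. V.: A singular operator in a scale of
Banach spaces, \emph{Soviet Math. Dokl.} \textbf{6} (1965), 1025.

\bibitem{ut} Ueno, K. and Takasaki, K.: Toda lattice hierarchy,
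\emph{Adv. Stud. Pure Math.} \textbf{4} (1984), 1.

\end{thebibliography}

\end{article}
\end{document}
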